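\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\ab}{\text{\upshape ab}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm-}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{def-}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

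\title{Alexander--Beck modules detect two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{}

\begin{abstract}
\noindent
We count the generators of the Alexander--Beck module of a link. One generator suffices only for the unknot, and two suffice only for links with at most two bridges. The count also equals the bridge number for several classes of links with arbitrarily many bridges.
\end{abstract}

\section*{Introduction}

The bridge number~$b(L)$ of a link~$L$ in the~$3$--sphere is the least number of maxima with which the link can be drawn. It organizes links into a hierarchy that starts with the unknot and continues with the two-bridge links. The arcs through the maxima generate the link group, and they also generate the link quandle~$\rmQ L$ of Joyce~\cite{Joyce} and Matveev~\cite{Matveev}. Any linearization of the quandle can therefore be generated by~$b(L)$ elements, and we can measure its quality by asking whether it needs that many.

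The classical Alexander module does badly in this test, since it cannot even tell one bridge from several. Szymik~\cite{Szymik} has refined it, using Beck's relative abelianization~\cite{Beck}, to a module~$\Omega_{\rmQ L}(\rmQ L)$ over the quandle, the Alexander--Beck module. He proved that the unknot is the only knot for which this module is free. His theorem does not say how large the module of any other knot has to be. That is the subject of this paper.

\begin{def-}
For a link~$L$ and an integer~$r\geqslant1$, let~$d_r(L)$ be the least number of generators of the direct sum of~$r$ copies of its Alexander--Beck module. We write~$d(L)=d_1(L)$.
\end{def-}

Our main result, Theorem~\ref{thm:main}, contains Szymik's theorem and extends it to the next level of the hierarchy.

\begin{thm-}
For every link~$L$ and every~$r\geqslant1$, we have~$d_r(L)<2r$ if and only if~$L$ is the unknot, and we have~$d_r(L)=2r$ if and only if~$b(L)=2$. In particular,
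\[
\min\{b(L),3\}\leqslant d(L)\leqslant b(L).
\]
\end{thm-}

Apart from~\cite{Szymik}, the closest earlier result is that of Boileau and Zimmermann~\cite{BZ}: a link whose group is generated by two meridians has at most two bridges. We follow them in passing to the double branched cover. Their theorem is a special case of ours, and it does not imply ours formally. The generators of a module are arbitrary linear combinations and need not come from meridians. For groups, linearization is known to lower the number of generators in some cases~\cite{CGK}.

The lower bounds add up under connected sums. This is Theorem~\ref{thm:sums}.

\begin{thm-}
For all knots~$K_1,\dots,K_p$ we have
\[
d(K_1\#\cdots\#K_p)\geqslant 1+\sum_{i=1}^p\min\{b(K_i)-1,2\}.
\]
In particular,~$d=b$ for all connected sums of knots with at most three bridges.
\end{thm-}

One would like to know that~$d(L)=b(L)$ for all links. This would imply the meridional rank conjecture of Cappell and Shaneson~\cite[Problem~1.11]{Kirby}, and we neither prove nor disprove it. We do prove two further results about it. Theorem~\ref{thm:braids} determines exactly which positive~$n$--braids with a half twist have a closure with~$d=n$: they are the ones with~$b=n$, and they include all positive braids with a full twist. On the other hand, Theorem~\ref{thm:stable} shows that the stronger statement, that~$d_r=rb$ for all~$r$, already fails for a knot with four bridges.

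The paper is organized as follows. Section~\ref{sec:beck} fixes the language of Beck modules and their generators. In Section~\ref{sec:groups}, we construct quandle modules from modules over groups, and in Section~\ref{sec:ideals} we study augmentation ideals with few generators. Section~\ref{sec:links} applies this to links and proves the two theorems above. Section~\ref{sec:flags} contains the linear algebra for the results on closed braids, which are proved in Section~\ref{sec:braids}.


\section{Generators of Beck modules}\label{sec:beck}

In this section we collect what we need about modules over quandles. The conventions are those of~\cite{Szymik}, and the explicit description of the modules is Jackson's~\cite{Jackson}.

A {\em quandle} is a set~$Q$ with an operation~$\rhd$ such that all maps~$y\mapsto x\rhd y$ are automorphisms and~$x\rhd x=x$. Our quandles are non-empty. A {\em $Q$--module}~$M$ is an abelian group object in the category of quandles over~$Q$. Its fibers~$M(x)$ are abelian groups, and its operation has the form
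\[
u\rhd v=\epsilon(x,y)u+\alpha(x,y)v
\]
for~$u\in M(x)$ and~$v\in M(y)$, with homomorphisms~$\epsilon(x,y)\colon M(x)\to M(x\rhd y)$ and isomorphisms~$\alpha(x,y)\colon M(y)\to M(x\rhd y)$. The~$Q$--modules form an abelian category in which kernels, cokernels, and sums are computed fiberwise.

A {\em derivation} is a section of~$M\to Q$ that is a morphism of quandles, that is, a family of elements~$\nu(x)\in M(x)$ with
\begin{equation}\label{eq:der}
\nu(x\rhd y)=\epsilon(x,y)\nu(x)+\alpha(x,y)\nu(y).
\end{equation}
The module~$\Omega_Q(Q)$ represents the derivations:
\[
\Hom(\Omega_Q(Q),M)\cong\Der(Q;M).
\]
The free module~$\rmP_x$ on one generator over~$x$ represents the functor~$M\mapsto M(x)$, so that it is projective. The {\em free} modules are the sums of these. The isomorphisms~$\alpha$ are natural in~$M$, and therefore~$\rmP_x\cong\rmP_y$ whenever~$x$ and~$y$ are in the same orbit.

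\begin{definition}
A~$Q$--module is {\em generated by~$n$ elements} if it is a quotient of~$\rmP_{x_1}\oplus\dots\oplus\rmP_{x_n}$ for some~$x_1,\dots,x_n$ in~$Q$. We write~$d_r(Q)$ for the least number of generators of~$\Omega_Q(Q)^{\oplus r}$.
\end{definition}

\begin{proposition}\label{prop:upper}
If the quandle~$Q$ is generated by~$x_1,\dots,x_n$, then the values of the universal derivation at these elements generate~$\Omega_Q(Q)$. In particular, we have~$d_r(Q)\leqslant rn$.
\end{proposition}

\begin{proof}
Let~$M$ be the quotient of~$\Omega_Q(Q)$ by these values. The quotient map corresponds to a derivation that agrees with the zero section on generators, and hence everywhere. Thus~$M=0$.
\end{proof}

From now on, all quandles are finitely generated. If~$n=d_r(Q)$, we can apply~$\Hom(-,M)$ to an epimorphism as in the definition, and we get an injection
\begin{equation}\label{eq:inj}
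\Der(Q;M)^{\oplus r}\longrightarrow M(x_1)\oplus\dots\oplus M(x_n)
\end{equation}
that is natural in~$M$. All of our lower bounds come from this.


\section{Quandle modules from groups}\label{sec:groups}

Let~$G$ be the group associated with a quandle~$Q$. It is generated by the elements of~$Q$, subject to the relations~$x\rhd y=xyx^{-1}$. For a~$\bbZ G$--module~$V$, we can pull the conjugation quandle of~$V\rtimes G$ back to~$Q$. The result is a~$Q$--module with all fibers equal to~$V$ and with
\[
\epsilon(x,y)=1-(x\rhd y),\qquad\alpha(x,y)=x.
\]
By the universal property of~$G$, its derivations are the crossed homomorphisms~$G\to V$. We will use two of its submodules.

\begin{proposition}\label{prop:rep}
Let~$V$ be a finite-dimensional representation of~$G$ over a field, with no non-zero invariant vector. If~$1-x$ has rank at most~$p$ on~$V$ for all~$x$ in~$Q$, then
\[
p\cdot d_r(Q)\geqslant r\cdot\dim V.
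\]
\end{proposition}

\begin{proof}
The subspaces~$M(x)=(1-x)V$ are respected by~$\epsilon$ and~$\alpha^{\pm1}$, so that they form a submodule. Every vector~$v$ defines a derivation~$x\mapsto(1-x)v$, and this embeds~$V$ into~$\Der(Q;M)$. The scalars act on~$M$ by endomorphisms. Hence the injection~\eqref{eq:inj} is linear, by naturality, and we can compare dimensions.
\end{proof}

\begin{remark}
For~$p=1$, the corresponding bound on the number of generating meridians of a knot group is due to Cornwell~\cite{Cornwell}.
\end{remark}

Let~$O$ be the quotient of~$G$ by the relations~$x^2=1$ for all~$x$ in~$Q$. Let~$\Gamma$ be the kernel of the homomorphism~$O\to\{\pm1\}$ that sends every~$x$ to~$-1$. We write~$\rmI O$ and~$\rmI\Gamma$ for the augmentation ideals of the integral group rings.

\begin{proposition}\label{prop:double}
The~$\bbZ\Gamma$--module~$(\rmI\Gamma\oplus\bbZ\Gamma)^{\oplus r}$ is generated by~$d_r(Q)$ elements.
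\end{proposition}

\begin{proof}
Let~$V$ be any~$\bbZ O$--module. We have~$(1+z)(1-z)=0$ on~$V$ for all~$z$ in~$Q$, and~$x$ carries the kernel of~$1+y$ onto the kernel of~$1+(x\rhd y)$. Therefore, the groups
\[
M(x)=\{\,v\in V\mid(1+x)v=0\,\}\cong\Hom_{\bbZ O}(\bbZ O/\bbZ O(1+x),V)
\]
form a submodule. A crossed homomorphism~$c\colon G\to V$ satisfies~$c(x^2)=(1+x)c(x)$. It follows that~$c$ defines a derivation into~$M$ if and only if the corresponding homomorphism~$G\to V\rtimes O$ factors through~$O$. This gives
\[
\Der(Q;M)\cong\Hom_{\bbZ O}(\rmI O,V).
\]
Both isomorphisms are natural in~$V$. By the Yoneda lemma, the injection~\eqref{eq:inj} is induced by a homomorphism
\[
\bigoplus_{i=1}^n\bbZ O/\bbZ O(1+x_i)\longrightarrow(\rmI O)^{\oplus r},
\]
where~$n=d_r(Q)$. Taking~$V$ to be its cokernel shows that it is surjective.

Now we restrict to~$\Gamma$. For each~$x$ in~$Q$ we have~$\bbZ O=\bbZ\Gamma\oplus\bbZ\Gamma x$ and~$\bbZ O(1+x)=\bbZ\Gamma(1+x)$. Hence every summand on the left is free of rank one. On the right, we have~$\rmI O=\rmI\Gamma\oplus\bbZ\Gamma(x-1)$, and the second summand is also free of rank one.
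\end{proof}


\section{Augmentation ideals}\label{sec:ideals}

This section is about groups only. The free summands in Proposition~\ref{prop:double} cannot simply be cancelled, and so we work with stably free modules. Throughout, the ring~$k$ is~$\bbZ$ or~$\bbF_2$, and~$\rmI_k\Gamma$ is the augmentation ideal of~$k\Gamma$. A~$k\Gamma$--module~$P$ is {\em stably free of rank~$\rho$} if~$P\oplus(k\Gamma)^{a}\cong(k\Gamma)^{a+\rho}$ for some integer~$a$.

\begin{lemma}\label{lem:ideal}
Let~$\Gamma$ be a non-trivial residually finite group, let~$P$ be a stably free~$k\Gamma$--module of rank~$\rho$, and let~$\phi\colon P\to(\rmI_k\Gamma)^{r}$ be surjective, where~$r\geqslant1$. Then~$\rho\geqslant r$. In the case~$\rho=r$, the following hold.
\begin{enumerate}
\item[\upshape(a)] If~$\Gamma$ is infinite, then~$\phi$ is an isomorphism, so that~$\rmI_k\Gamma$ is projective.
\item[\upshape(b)] If~$\Gamma$ is finite, and if~$k=\bbZ$ or~$r=1$, then~$\rmH_1(\Gamma;k)^r\cong(k/|\Gamma|k)^r$.
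\end{enumerate}
\end{lemma}

\begin{proof}
For the inequality we may reduce modulo~$2$ and assume~$k=\bbF_2$. The module~$\rmI_k\Gamma$ maps onto the augmentation ideal of a non-trivial finite quotient group, and so it has a finite simple quotient~$S$. We claim that
\[
\dim\Hom_{k\Gamma}(\rmI_k\Gamma,S)\geqslant\dim S.
\]
If~$S$ is the trivial module, this holds because the left hand side is not zero. Otherwise,~$S$ has no non-zero invariants, and the restriction map from~$S=\Hom_{k\Gamma}(k\Gamma,S)$ is injective. Since~$\Hom_{k\Gamma}(\rmI_k\Gamma,S)^r$ embeds into~$\Hom_{k\Gamma}(P,S)$, which has dimension~$\rho\dim S$, we get~$\rho\geqslant r$.

Assume~$\rho=r$, and consider the exact sequence
\begin{equation}\label{eq:four}
0\longrightarrow N\longrightarrow P\overset{\phi}{\longrightarrow}(k\Gamma)^r\longrightarrow k^r\longrightarrow0.
\end{equation}
For every finite quotient group~$\bar\Gamma$, the induced map
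\[
\bar\phi\colon k\bar\Gamma\otimes_{k\Gamma}P\longrightarrow(k\bar\Gamma)^r
\]
has cokernel~$k^r$. Its source and target are free~$k$--modules of the same rank~$r|\bar\Gamma|$. Hence its kernel is free over~$k$ of rank~$r$, however large~$\bar\Gamma$ is.

(a) Embed~$P$ into a free module~$(k\Gamma)^n$, so that every element has a finite support in~$\Gamma$. Suppose that~$u$ is a non-zero element of~$N$. As~$\Gamma$ is infinite, there are translates~$g_0u,\dots,g_ru$ with pairwise disjoint supports. Choose~$\bar\Gamma$ such that the union of these supports injects into it. Then the images of the translates in~$(k\bar\Gamma)^n$ are linearly independent over~$k$. So they define~$r+1$ independent elements in the kernel of~$\bar\phi$, a contradiction.

(b) Taking~$\bar\Gamma=\Gamma$, we see that~$N$ is free of rank~$r$ over~$k$. The action of~$\Gamma$ on~$N$ is trivial. For~$k=\bbZ$, this holds because~\eqref{eq:four} shows that~$\bbQ\otimes N$ has the same character as~$\bbQ^r$. For~$k=\bbF_2$ and~$r=1$, it holds because~$N$ has two elements. The two middle terms of~\eqref{eq:four} are summands of induced modules, so that their Tate cohomology vanishes. This gives
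\[
\rmH_1(\Gamma;k)^r=\widehat\rmH^{-2}(\Gamma;k^r)\cong\widehat\rmH^0(\Gamma;N)\cong(k/|\Gamma|k)^r.\qedhere
\]
\end{proof}

\begin{remark}
The argument for~(a) is an elementary form of L\"uck's approximation by finite quotients~\cite{Lueck}. The one for~(b) is the classical proof that groups of cohomological period two are cyclic, see~\cite[VI.9]{Brown}.
\end{remark}

\begin{proposition}\label{prop:cyclic}
Let~$\Gamma$ be a residually finite group such that~$(\rmI\Gamma\oplus\bbZ\Gamma)^{r}$ is generated by~$n$ elements, where~$r\geqslant1$. If~$n<2r$, then~$\Gamma$ is trivial. If~$n=2r$, then~$\Gamma$ is cyclic.
\end{proposition}

\begin{proof}
Choose an epimorphism from~$(\bbZ\Gamma)^n$, and let~$P$ be the kernel of its composition with the projection onto~$(\bbZ\Gamma)^r$. Then~$P$ is stably free of rank~$n-r$, and it maps onto~$(\rmI\Gamma)^r$. Assume that~$\Gamma$ is non-trivial. Then Lemma~\ref{lem:ideal} gives~$n\geqslant2r$.

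Let~$n=2r$. If~$\Gamma$ is finite, then~$(\Gamma^\ab)^r\cong(\bbZ/|\Gamma|)^r$. So~$\Gamma^\ab$ has exponent~$|\Gamma|$, and~$\Gamma$ is cyclic. If~$\Gamma$ is infinite, then~$\rmI\Gamma$ is projective. Thus~$\Gamma$ has cohomological dimension one, and such groups are free~\cite{Stallings,Swan}. The rank is one because~$(\Gamma^\ab)^r\cong\bbZ\otimes_{\bbZ\Gamma}P\cong\bbZ^r$.
\end{proof}

For free products we use Bergman's linear analogue of Grushko's theorem; compare Gruenberg and Linnell~\cite{GL}. Let~$R_0$ be a field, and let~$R$ be the coproduct of non-zero~$R_0$--algebras~$R_1,\dots,R_q$. A {\em standard module} is one of the form~$\bigoplus_{j=0}^qR\otimes_{R_j}M_j$, with given~$R_j$--modules~$M_j$ as its components. A {\em free transfer} is the isomorphism obtained by removing a free summand of rank one from one component and adding one to another. Bergman's theorem~\cite[Thm.~2.3]{Bergman} says that for every epimorphism~$M\to N$ of finitely generated standard modules there is an isomorphism~$M'\to M$ such that the composition~$M'\to N$ is induced by homomorphisms~$M_j'\to N_j$ of the components. Moreover, this isomorphism is a finite composition of free transfers and transvections. About transvections we only need to know that they are automorphisms, and so leave the list of components as it is.

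\begin{proposition}\label{prop:free_product}
Let~$\Gamma=\Gamma_1*\dots*\Gamma_q$ and~$k=\bbF_2$. If~$\rmI_k\Gamma\oplus k\Gamma$ is generated by~$n$ elements, then each~$\rmI_k\Gamma_j$ is a quotient of a stably free~$k\Gamma_j$--module~$P_j$, with
\[
1+\rank P_1+\dots+\rank P_q\leqslant n.
\]
\end{proposition}

\begin{proof}
The algebra~$R=k\Gamma$ is the coproduct of the algebras~$R_j=k\Gamma_j$ over~$R_0=k$. A crossed homomorphism on~$\Gamma$ is the same as one on each factor, so that~$\rmI_k\Gamma$ is the sum of the modules~$R\otimes_{R_j}\rmI_k\Gamma_j$. By hypothesis, there is an epimorphism from the standard module with components~$(k^n,0,\dots,0)$ onto the one with components~$(k,\rmI_k\Gamma_1,\dots,\rmI_k\Gamma_q)$. Let~$(P_0,\dots,P_q)$ be the components of the module~$M'$ in Bergman's theorem. Free transfers keep the components stably free, and they preserve the sum of the ranks, which is~$n$. The maps~$P_0\to k$ and~$P_j\to\rmI_k\Gamma_j$ are surjective, because they become so after induction and~$R$ is free over each~$R_j$. In particular,~$\rank P_0\geqslant1$.
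\end{proof}


\section{Alexander--Beck modules of links}\label{sec:links}

We now specialize to the quandle~$\rmQ L$ of a non-empty oriented link~$L$ in~$\rmS^3$. It is generated by the arcs of any diagram, with one Wirtinger relation for each crossing. Its associated group is the link group~$\pi L$, and its orbits correspond to the components. The unlink with two components counts as a two-bridge link.

\begin{definition}
The {\em Alexander--Beck module} of~$L$ is~$\Omega_{\rmQ L}(\rmQ L)$, as in~\cite{Szymik} for knots. We write~$d_r(L)=d_r(\rmQ L)$ and~$d(L)=d_1(L)$.
\end{definition}

Let~$\mu(L)$ be the least number of meridians that generate~$\pi L$. Such a generating set contains a meridian of each component, as one sees in homology. If we lift it to~$\rmQ L$, the subquandle generated by the lifts is invariant under~$\pi L$ and meets every orbit. It is therefore all of~$\rmQ L$, and Proposition~\ref{prop:upper} gives
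\begin{equation}\label{eq:upper}
d_r(L)\leqslant r\mu(L)\leqslant rb(L).
\end{equation}

For~$Q=\rmQ L$, the group~$O$ of Section~\ref{sec:groups} is the~$\pi$--orbifold group of~\cite{BZ}, and~$\Gamma$ is the fundamental group of the double cover~$\Sigma L$ of~$\rmS^3$ branched along~$L$. We use the following known facts.

\begin{enumerate}
\item[(T1)] Fundamental groups of closed~$3$--manifolds are residually finite. This is Hempel's theorem~\cite{Hempel} combined with geometrization, see~\cite{AFW}.

\item[(T2)] If~$\pi_1\Sigma L$ is trivial, then~$L$ is the unknot. If it is cyclic, then~$b(L)\leqslant2$. Indeed, by Perelman's work~\cite{MT}, a closed orientable~$3$--manifold with cyclic fundamental group is~$\rmS^3$, a lens space, or~$\rmS^1\times\rmS^2$. The branch set is then the unknot~\cite{Waldhausen}, a two-bridge link~\cite{HR}, or the unlink with two components~\cite{Tollefson}, respectively. See also~\cite{BZ}.

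\item[(T3)] If the fundamental group of a closed~$3$--manifold is finite of odd order, then it is cyclic. This follows from~\cite{MT} and the classification of spherical space forms, see~\cite{AFW}.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let~$L$ be a link, and let~$r\geqslant1$. Then
\begin{align*}
d_r(L)<2r&\iff L\text{ is the unknot},\\
d_r(L)=2r&\iff b(L)=2,\\
d_r(L)>2r&\iff b(L)\geqslant3.
\end{align*}
In particular, we have~$d(L)=b(L)$ whenever~$d(L)\leqslant2$ or~$b(L)\leqslant3$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:double} and~(T1), we can apply Proposition~\ref{prop:cyclic} to~$\Gamma=\pi_1\Sigma L$ and~$n=d_r(L)$. Together with~(T2), it shows that~$d_r(L)<2r$ implies~$b(L)=1$, and that~$d_r(L)\leqslant2r$ implies~$b(L)\leqslant2$. The converses of both implications follow from~\eqref{eq:upper}. This gives the three equivalences, and the last statement follows from them and~\eqref{eq:upper} with~$r=1$.
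\end{proof}

\begin{remark}
To recover the theorem of~\cite{Szymik}, suppose that the Alexander--Beck module of a knot~$K$ is free on a set~$S$. Its homomorphisms to the constant module~$\bbF_2$ with~$\alpha=1$ and~$\epsilon=0$ form the group~$\bbF_2^S$. By~\eqref{eq:der}, they are also the functions~$\rmQ K\to\bbF_2$ that are constant on orbits, and there is only one orbit. Hence~$S$ has one element, so that~$d(K)=1$, and~$K$ is trivial. The theorem of Boileau and Zimmermann follows from Theorem~\ref{thm:main} and the inequality~$d\leqslant\mu$.
\end{remark}

\begin{theorem}\label{thm:sums}
If~$K=K_1\#\cdots\#K_p$ is a connected sum of knots, then
\[
d(K)\geqslant1+\sum_{i=1}^p\min\{b(K_i)-1,2\}.
\]
If~$b(K_i)\leqslant3$ for all~$i$, then~$d(K)=b(K)$. If all~$K_i$ are non-trivial, then~$d(K)\geqslant p+1$, with equality if and only if they are all two-bridge knots.
\end{theorem}

\begin{proof}
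The manifold~$\Sigma K$ is the connected sum of the~$\Sigma K_i$. We decompose each of these into prime summands other than~$\rmS^3$, and we call all the resulting summands~$Y_1,\dots,Y_q$. Then~$\Gamma=\pi_1\Sigma K$ is the free product of the non-trivial groups~$\Gamma_j=\pi_1Y_j$. We reduce Proposition~\ref{prop:double} modulo~$2$ and apply Proposition~\ref{prop:free_product}. This gives
\[
d(K)\geqslant1+\rho_1+\dots+\rho_q,
\]
where~$\rho_j$ is the rank of a stably free~$\bbF_2\Gamma_j$--module that maps onto~$\rmI_{\bbF_2}\Gamma_j$. By Lemma~\ref{lem:ideal}, we have~$\rho_j\geqslant1$.

We claim that~$\Gamma_j$ is cyclic if~$\rho_j=1$. The determinant of a knot is odd, so that~$\rmH_1(\Gamma_j;\bbF_2)=0$. In particular,~$Y_j$ is not~$\rmS^1\times\rmS^2$, and so it is irreducible. If~$\Gamma_j$ were infinite, then~$Y_j$ would be aspherical by the sphere theorem, and~$\rmH_3(\Gamma_j;\bbF_2)$ would be non-zero. This is impossible, because Lemma~\ref{lem:ideal}(a) would give a projective resolution of~$\bbF_2$ of length one. So~$\Gamma_j$ is finite. By Lemma~\ref{lem:ideal}(b), its order is odd, and the claim follows from~(T3).

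Now we use~(T2). If~$b(K_i)=2$, then~$\Sigma K_i$ has at least one prime summand. If~$b(K_i)\geqslant3$, then it has at least two, or it has one with a non-cyclic group. In all cases,~$K_i$ contributes at least~$\min\{b(K_i)-1,2\}$ to the sum of the~$\rho_j$. This proves the inequality. The other statements follow from it and from~$d(K)\leqslant b(K)\leqslant1+\sum_i(b(K_i)-1)$.
\end{proof}

\begin{example}
The Conway knot has three bridges and trivial Alexander module. The connected sum of~$p$ copies still has trivial Alexander module, but its Alexander--Beck module needs exactly~$2p+1$ generators.
\end{example}

\begin{example}
Suppose that~$\pi L$ maps onto a Coxeter group of rank~$n$, with meridians going to reflections. The dual of the geometric representation has no non-zero invariant vector, so that Proposition~\ref{prop:rep} gives~$d_r(L)\geqslant rn$. Hence~$d_r=rb$ for the twisted and arborescent links for which Baader, Blair, and Kjuchukova~\cite{BBK} construct such quotients with~$n=b(L)$. Likewise, the augmentation rank of a knot is a lower bound for~$d$; see~\cite{CH,GGLW} for computations of that invariant.
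\end{example}


\section{Galleries of flags}\label{sec:flags}

To apply Proposition~\ref{prop:rep} to closed braids, we need a supply of representations. This section provides the linear algebra for their construction.

Fix~$n\geqslant2$. A {\em word} is a sequence~$w=(i_1,\dots,i_\ell)$ of letters from~$\{1,\dots,n-1\}$. It describes the positive braid~$\sigma_{i_1}\cdots\sigma_{i_\ell}$. We number the positions so that, at the letter~$i$, the strand that moves from position~$i+1$ to position~$i$ is the overpass. We write~$w^*=(n-i_1,\dots,n-i_\ell)$.

\begin{definition}
Let the letter~$i$ act on lists of~$n$ distinct numbers by putting the entries in positions~$i$ and~$i+1$ in decreasing order. A word {\em sorts} if its letters, applied in turn, transform~$(1,\dots,n)$ into~$(n,\dots,1)$.
\end{definition}

In other words, a word sorts if its Demazure product is the longest permutation. The sorting words of length~$h=n(n-1)/2$ are the words for Garside's half twist~$\Delta$, and we call them {\em half twists}. If~$u$ is a half twist, then so is~$u^*$. At every crossing of a half twist, the overpass is the strand that started in the higher position.

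A {\em flag}~$F$ in a vector space~$W$ of dimension~$np$ is a chain of subspaces~$F_0\subset\dots\subset F_n$ with~$\dim F_j=jp$. Two flags~$F$ and~$G$ are {\em opposite} if~$W=F_j\oplus G_{n-j}$ for all~$j$. Their {\em frame} consists of the subspaces~$E_j=F_j\cap G_{n+1-j}$, and it determines them:
\[
F_j=E_1\oplus\dots\oplus E_j,\qquad G_{n-j}=E_{j+1}\oplus\dots\oplus E_n.
\]

\begin{definition}
A {\em gallery} of type~$w$ is a sequence of flags~$F^0,\dots,F^\ell$ such that~$F^{s-1}$ and~$F^s$ differ exactly in the subspace of index~$i_s$. It is {\em closed} if~$F^\ell=F^0$. A gallery~$G$ of type~$w^*$ {\em follows} a gallery~$F$ of type~$w$ if~$F^s$ and~$G^s$ are opposite for all~$s$, and if their frames~$E^s$ satisfy
\begin{equation}\label{eq:follow}
E^s_i=E^{s-1}_{i+1}\qquad\text{for }i=i_s.
\end{equation}
\end{definition}

In this situation, the step from~$s-1$ to~$s$ changes neither the~$E_j$ with~$j\neq i,i+1$ nor the sum~$E_i+E_{i+1}=F_{i+1}\cap G_{n+1-i}$. Adding the former to both sides of~\eqref{eq:follow}, we get
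\begin{equation}\label{eq:follow_dual}
F^s_i+G^s_{n-i-1}=F^{s-1}_{i-1}+G^{s-1}_{n-i}\qquad\text{for }i=i_s.
\end{equation}

\begin{lemma}\label{lem:exists}
If the words~$u$ and~$v$ sort, then there is a closed gallery of type~$uv$ in~$\bbF_2^n$.
\end{lemma}

\begin{proof}
The group~$\GL_n(\bbF_2)$ acts transitively on the ordered pairs of opposite flags. It therefore suffices to find, for each sorting word, a gallery with opposite ends.

We start with a basis~$(e_1,\dots,e_n)$ whose vectors carry the labels~$(1,\dots,n)$. At the letter~$i$, we swap the vectors in positions~$i$ and~$i+1$, with their labels, if these labels are in increasing order. Otherwise we add the vector in position~$i+1$ to the one in position~$i$, and we keep the labels. The flags spanned by the initial segments of these bases form a gallery. The span of the vectors with labels at most~$j$ never changes, and so it equals~$F^0_j$. At the end, these are the last~$j$ vectors. Hence the last flag is opposite to~$F^0$.
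\end{proof}

\begin{lemma}\label{lem:follower}
If~$w$ begins with a half twist, then every closed gallery~$F$ of type~$w$ in~$\bbF_2^n$ is followed by a closed gallery.
\end{lemma}

\begin{proof}
We work backwards. Let~$G^s$ be any flag opposite to~$F^s$, with frame~$E^s$, and let~$i=i_s$. We set
\[
E^{s-1}_i=F_i^{s-1}\cap(E_i^s+E^s_{i+1}),\qquad E^{s-1}_{i+1}=E^s_i,
\]
and we keep the other lines. Since~$F^{s-1}_i\neq F^s_i$, these are two different lines in the plane~$E_i^s+E^s_{i+1}$. So~$E^{s-1}$ is the frame of~$F^{s-1}$ and an opposite flag~$G^{s-1}$. That flag differs from~$G^s$ exactly in index~$n-i$, and~\eqref{eq:follow} holds.

We claim that this process ends with~$G^0=F^h$, no matter what~$G^h$ is. Attach the line~$E_j^s$ to the strand that is in position~$j$ at time~$s$. A crossing changes neither the line on the overpass nor the sum of the two lines involved. Consider the~$j$ strands that start in the highest positions. During the half twist, they pass only under one another. Hence the sum of their lines is constant. It equals~$G^0_j$ at time~$0$, and it equals~$F^h_j$ at time~$h$, when these strands are in the lowest positions. This proves the claim.

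In particular, the flag~$F^h$ is opposite to~$F^0=F^\ell$. We may therefore start the process with~$G^\ell=F^h$, and then the resulting gallery is closed.
\end{proof}

\begin{proposition}\label{prop:periodic}
Let~$w=uv$, where~$u$ is a half twist and~$v$ sorts. Then there are a vector space~$W$ of dimension~$np$ for some~$p\geqslant1$, an automorphism~$g$ of~$W$ without non-zero fixed vectors, and closed galleries~$A$ and~$B$ in~$W$, of types~$w$ and~$w^*$, such that~$B$ follows~$A$ and~$gA$ follows~$B$.
\end{proposition}

\begin{proof}
The set of closed galleries of type~$w$ in~$\bbF_2^n$ is finite, and it is non-empty by Lemma~\ref{lem:exists}. Applying Lemma~\ref{lem:follower} first for~$w$ and then for~$w^*$ defines a map from this set to itself. That map has a periodic point. So there are closed galleries
\[
F(0),F(1),\dots,F(2p)=F(0),
\]
each of which follows the previous one. We extend scalars to the field~$\bbF_2(t)$ of rational functions, and we form the direct sums
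\[
A=\bigoplus_{j=0}^{p-1}F(2j),\qquad
B=\bigoplus_{j=0}^{p-1}F(2j+1),\qquad
C=\bigoplus_{j=0}^{p-1}F(2j+2)
\]
in~$W=(\bbF_2(t)^n)^p$. Then~$B$ follows~$A$, and~$C$ follows~$B$. We have~$C=\tau A$ for a cyclic shift~$\tau$ of the summands. The automorphism~$g=t\tau$ also satisfies~$C=gA$, and it has no non-zero fixed vector because~$g^p=t^p$.
\end{proof}

\begin{remark}
Spaces of galleries are known as braid varieties, and Lemma~\ref{lem:exists} is the standard criterion for them to be non-empty, see~\cite{CGGS}. The passage to a following gallery is modeled on the Donaldson--Thomas transformation studied by Shen and Weng~\cite{SW}. Periodic points over finite fields are used in a similar spirit by Borisov and Sapir~\cite{BS}. Since Proposition~\ref{prop:rep} allows any~$p$, we have no need for a fixed point.
\end{remark}


\section{Alexander--Beck modules of closed braids}\label{sec:braids}

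Let~$L$ be the closure of the positive braid given by a word of length~$\ell$. We write~$x^s_j$ for the arc in position~$j$ after~$s$ letters. The quandle~$\rmQ L$ is generated by these, subject to~$x^\ell_j=x^0_j$ and, for~$i=i_s$, to
\begin{equation}\label{eq:wirtinger}
x_i^s=x^{s-1}_{i+1},\qquad x^s_{i+1}=x^{s-1}_{i+1}\rhd x^{s-1}_i,\qquad x^s_j=x^{s-1}_j\quad(j\neq i,i+1).
\end{equation}

\begin{theorem}\label{thm:braids}
Let~$L$ be the closure of the positive~$n$--braid given by a word~$uv$, where~$u$ is a half twist. The following are equivalent.
\begin{enumerate}
\item[\upshape(1)] The word~$v$ sorts.
\item[\upshape(2)] We have~$d_r(L)=rn$ for all~$r\geqslant1$.
\item[\upshape(3)] We have~$d(L)=n$.
\item[\upshape(4)] We have~$b(L)=n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly~(2) implies~(3), and~(3) implies~(4) because~$d(L)\leqslant b(L)\leqslant n$.

We show that~(1) implies~(2). Take~$W$,~$g$,~$A$, and~$B$ from Proposition~\ref{prop:periodic}, and set~$C=gA$. For the moment we fix a time~$s$ and omit it from the notation. Since~$B$ is opposite to both~$A$ and~$C$, we have
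\[
W=C_{j-1}\oplus(A_j\cap B_{n+1-j})\oplus B_{n-j}.
\]
Let~$N_j$ be the projection onto the middle summand, and define
\[
m_j=1-N_j(1-g).
\]
Then~$1-m_j$ has rank~$p$. Let~$\Pi_j$ be the projection onto~$A_j$ along~$B_{n-j}$, and set~$H_j=1-\Pi_j(1-g)$. We compute
\[
(1-g)H_{j-1}=\bigl(g\Pi_{j-1}+(\Pi_j-\Pi_{j-1})+(1-\Pi_j)\bigr)(1-g).
\]
The three terms in the large bracket take values in the three summands of~$W$ above, in that order. Therefore~$N_j(1-g)H_{j-1}=(\Pi_j-\Pi_{j-1})(1-g)$, which says that~$m_jH_{j-1}=H_j$. As~$H_0=1$ and~$H_n=g$, we obtain
\begin{equation}\label{eq:product}
m_n\cdots m_1=g.
\end{equation}
In particular, all~$m_j$ are invertible.

Now we compare the times~$s-1$ and~$s$, with~$i=i_s$. Only~$A_i$,~$B_{n-i}$, and~$C_i$ change, so that~$m^s_j=m^{s-1}_j$ for~$j\neq i,i+1$. The projections~$N^s_i$ and~$N^{s-1}_{i+1}$ have the same image, by~\eqref{eq:follow} for~$A$ and~$B$. They also have the same kernel, because~\eqref{eq:follow_dual} for~$B$ and~$C$, where the letter is~$n-i$, reads
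\[
B^s_{n-i}+C^s_{i-1}=B^{s-1}_{n-i-1}+C^{s-1}_i.
\]
Hence~$m^s_i=m^{s-1}_{i+1}$. Since~\eqref{eq:product} holds at both times, it follows that
\[
m^s_{i+1}=m^{s-1}_{i+1}\,m^{s-1}_i\,(m^{s-1}_{i+1})^{-1}.
\]
These are the relations~\eqref{eq:wirtinger}. The galleries are closed, so that~$x^s_j\mapsto m^s_j$ defines a representation of~$\pi L$ on~$W$. An invariant vector is fixed by~$g$, and hence zero. Every element of~$\rmQ L$ acts by a conjugate of some~$m^s_j$. Now Proposition~\ref{prop:rep} gives~$d_r(L)\geqslant rn$, and~\eqref{eq:upper} gives equality.

It remains to show that~(4) implies~(1). Let us say that a set of arcs {\em determines} all arcs that can be reached from it by repeating the following move: if the overpass and one of the two other arcs at a crossing have been reached, add the third. By~\cite[Thm.~1.3]{BKVV}, a set that determines all arcs of a diagram has at least~$b(L)$ elements. We assume that~$v$ does not sort, and we find such a set with fewer than~$n$ elements.

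In this part we count time from the beginning of~$v$, and we let~$v$ act on the list~$(1,\dots,n)$. Since it does not sort, there is an~$a$ with~$1\leqslant a<n$ such that fewer than~$a$ of the last~$a$ entries of the final list are at most~$a$. Let~$T_j^s$ be the set of arcs in the positions~$j+1,\dots,n$ at time~$s$, and let~$c^s_j$ be the number of entries of the list in these positions that are at most~$a$. We claim that each~$T^s_j$ is determined by~$T^0_a$ together with at most~$c^s_j$ further arcs.

This is clear for~$s=0$. Let~$i$ be the letter that leads from time~$s-1$ to time~$s$. For~$j\neq i$, the set~$T^{s-1}_j$ determines~$T^s_j$, and~$c^s_j=c^{s-1}_j$. For~$j=i$, we look at the new entry in position~$i+1$. If it is at most~$a$, then~$c^s_i=c^s_{i+1}+1$, and we add one arc to those used for~$T^s_{i+1}$. Otherwise, the entry in position~$i$ exceeds~$a$ as well. Then~$c^s_i=c^s_{i-1}$, and we use~$T^s_i\subseteq T^s_{i-1}$. This proves the claim.

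Thus~$T^0_a$ and at most~$a-1$ further arcs determine the arcs in the~$a$ highest positions at the end of~$v$, which is the beginning of~$u$. Altogether we have used at most~$(n-a)+(a-1)=n-1$ arcs. During the half twist, these~$a$ strands pass only under one another, and they arrive in the positions~$1,\dots,a$ at the beginning of~$v$. The other positions at that time are covered by~$T^0_a$. So all arcs at that time are determined, and they determine the rest of the diagram.
\end{proof}

\begin{example}
Every word that begins with a half twist sorts. So~$d=b=n$ for the closure of every positive~$n$--braid that contains a full twist. This includes the positive torus links and the Lorenz knots~\cite{BW}. The word for~$\sigma_1^2\sigma_2^2\sigma_1^2$ on three strands sorts as well, although this braid is not divisible by~$\Delta$.
\end{example}

\begin{remark}
For knots that are closures of positive~$n$--braids with a full twist, the equality~$b=n$ is a theorem of Himeno~\cite{Himeno}, who extended work of Krishna and Morton~\cite{KM} using knot Floer homology. The point of Theorem~\ref{thm:braids} is that the Alexander--Beck module sees this number. The factorization~\eqref{eq:product} is a block form of the Killing--Coxeter identity, compare Boalch~\cite{Boalch}.
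\end{remark}

The equality~$d_r=rb$ holds for all~$r$ when there are at most two bridges, and also under the conditions of Theorem~\ref{thm:braids}. We finish by showing that it does not hold in general. The example is taken from Cornwell and Hemminger~\cite{CH}, who showed that its augmentation rank is smaller than its bridge number. Here we have to exclude modules with arbitrary fibers.

\begin{theorem}\label{thm:stable}
Let~$K$ be the closure of the~$4$--braid~$(\sigma_2\sigma_1\sigma_3\sigma_2)^3\sigma_1$. Then~$b(K)=4$, but~$d_r(K)<4r$ for some~$r$.
\end{theorem}

\begin{proof}
The knot~$K$ is a two-strand cable of the trefoil, so that Schubert's inequality for satellites~\cite{Schubert} gives~$b(K)\geqslant2\cdot2$. Equality holds because~$K$ is a closed~$4$--braid.

Let~$M$ be a~$\rmQ K$--module such that evaluation at the four initial arcs is a bijection from~$D=\Der(\rmQ K;M)$ onto~$\bigoplus_jM(x^0_j)$. We first prove that~$M=0$.

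At the letter~$i$, the values of a derivation in positions~$i$ and~$i+1$ change by the invertible rule
\[
(\nu_i,\nu_{i+1})\longmapsto(\nu_{i+1},\epsilon\nu_{i+1}+\alpha\nu_i).
\]
So evaluation is bijective at every time. Let~$F^s_j\subseteq D$ be the subgroup of derivations that vanish in the positions~$j+1,\dots,4$ at time~$s$. The letter~$i$ changes only~$F_i$, and as~$\alpha$ is invertible, we have
\[
F^{s-1}_i\cap F^s_i=F^s_{i-1},\qquad F^{s-1}_i+F^s_i=F^s_{i+1}.
\]
Suppose that one block~$\sigma_2\sigma_1\sigma_3\sigma_2$ changes~$(F_1,F_2,F_3)$ from~$(X,Y,Z)$ to~$(X',Y',Z')$, and let~$U$ be the intermediate value of~$F_2$. The last three letters give
\[
X+X'=U,\qquad Z\cap Z'=U,\qquad Z+Z'=D,\qquad U\cap Y'=X',\qquad U+Y'=Z',
\]
and the first one gives~$Y+U=Z$. From these we read off
\begin{equation}\label{eq:block}
X'=Y'\cap Z,\qquad Z'=Y'+X,\qquad Y+Y'=D.
\end{equation}
For the last equation, note that~$Y+Y'$ contains~$X+X'=U$, and hence~$Z$ and~$Z'$.

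Let~$(X_t,Y_t,Z_t)$ be the subgroups after~$t$ blocks. The final letter~$\sigma_1$ closes the braid, so that~$Y_3=Y_0$,~$Z_3=Z_0$, and~$X_3\cap X_0=0$. Take~$\xi\in X_0$. By~\eqref{eq:block}, we can write~$\xi=\eta_1+\eta_2$ with~$\eta_1\in Y_1$ and~$\eta_2\in Y_2$, and we find in turn
\begin{align*}
\eta_2&\in Y_2\cap(Y_1+X_0)=Y_2\cap Z_1=X_2,\\
\eta_1&\in Y_1\cap(Y_3+X_2)=Y_1\cap Z_0=X_1,\\
\xi&\in Y_3\cap(Y_2+X_1)=Y_3\cap Z_2=X_3.
\end{align*}
Hence~$\xi=0$. So~$M(x^0_1)\cong X_0$ is zero, and~$M=0$ because there is only one orbit.

Now let~$\rmP$ be the free~$\rmQ K$--module on one generator, which is unique up to isomorphism, and let~$\Omega$ be the Alexander--Beck module. The initial arcs give an epimorphism~$\rmP^4\to\Omega$ by Proposition~\ref{prop:upper}. Let~$N$ be its kernel, and let~$J\subseteq\rmP$ be the sum of the images of~$N$ under all homomorphisms~$\rmP^4\to\rmP$. Every homomorphism~$\rmP^4\to\rmP/J$ lifts to~$\rmP$, and so it vanishes on~$N$. This means that~$M=\rmP/J$ satisfies the hypothesis above. Hence~$J=\rmP$.

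The generator of~$\rmP$ therefore lies in the sum of finitely many of these images. So there are an integer~$q$ and a homomorphism~$f\colon\rmP^{4q}\to\rmP$ with~$f(N^q)=\rmP$. Its kernel~$P'$ satisfies~$P'+N^q=\rmP^{4q}$, so that it maps onto~$\Omega^q$. It also satisfies~$P'\oplus\rmP\cong\rmP^{4q}$, since~$\rmP$ is projective. It follows that~$\Omega^{q+1}$ is a quotient of~$P'\oplus\rmP^4\cong\rmP^{4q+3}$, and~$d_{q+1}(K)<4(q+1)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:stable} does not decide whether~$d(K)$ is~$3$ or~$4$ for this knot. By Theorem~\ref{thm:main}, any link with~$d(L)<b(L)$ must have~$d(L)\geqslant3$ and~$b(L)\geqslant4$. We do not know whether there is one.
\end{remark}


\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl, H. Wilton. 3-manifold groups. European Mathematical Society, 2015.

\bibitem{BBK} S. Baader, R. Blair, A. Kjuchukova. Coxeter groups and meridional rank of links. arXiv:1907.02982.

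\bibitem{Beck} J.M. Beck. Triples, algebras and cohomology. Thesis, Columbia University, 1967.

\bibitem{Bergman} G.M. Bergman. Modules over coproducts of rings. Trans. Amer. Math. Soc. 200 (1974) 1--32.

\bibitem{BW} J.S. Birman, R.F. Williams. Knotted periodic orbits in dynamical systems I: Lorenz's equations. Topology 22 (1983) 47--82.

\bibitem{BKVV} R. Blair, A. Kjuchukova, R. Velazquez, P. Villanueva. Wirtinger systems of generators of knot groups. Comm. Anal. Geom. 28 (2020). arXiv:1705.03108.

\bibitem{Boalch} P. Boalch. From Klein to Painlev\'e via Fourier, Laplace and Jimbo. Proc. London Math. Soc. 90 (2005) 167--208.

\bibitem{BZ} M. Boileau, B. Zimmermann. The $\pi$-orbifold group of a link. Math. Z. 200 (1989) 187--208.

\bibitem{BS} A. Borisov, M. Sapir. Polynomial maps over finite fields and residual finiteness of mapping tori of group endomorphisms. Invent. Math. 160 (2005) 341--356.

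\bibitem{Brown} K.S. Brown. Cohomology of groups. Springer, 1982.

\bibitem{CGGS} R. Casals, E. Gorsky, M. Gorsky, J. Simental. Algebraic weaves and braid varieties. arXiv:2012.06931.

\bibitem{Cornwell} C.R. Cornwell. Knot contact homology and representations of knot groups. J. Topol. 7 (2014) 1221--1242.

\bibitem{CH} C.R. Cornwell, D.R. Hemminger. Augmentation rank of satellites with braid pattern. arXiv:1408.4110.

\bibitem{CGK} J. Cossey, K.W. Gruenberg, L.G. Kov\'acs. The presentation rank of a direct product of finite groups. J. Algebra 28 (1974) 597--603.

\bibitem{GGLW} H. Gao, S. Gu, Z. Li, J. Wang. Meridional ranks of iterated Whitehead doubles. arXiv:2611.15673.

\bibitem{GL} K.W. Gruenberg, P.A. Linnell. Generation gaps and abelianised defects of free products. J. Group Theory 11 (2008) 587--608.

\bibitem{Hempel} J. Hempel. Residual finiteness for 3-manifolds. Combinatorial group theory and topology, 379--396. Ann. of Math. Stud. 111, 1987.

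\bibitem{Himeno} K. Himeno. The bridge index and the braid index for twist positive knots. arXiv:2507.23252.

\bibitem{HR} C. Hodgson, J.H. Rubinstein. Involutions and isotopies of lens spaces. Knot theory and manifolds, 60--96. Lecture Notes in Math. 1144, Springer, 1985.

\bibitem{Jackson} N. Jackson. Extensions of racks and quandles. Homology Homotopy Appl. 7 (2005) 151--167.

\bibitem{Joyce} D. Joyce. A classifying invariant of knots, the knot quandle. J. Pure Appl. Algebra 23 (1982) 37--65.

\bibitem{Kirby} R. Kirby (ed.). Problems in low-dimensional topology. Geometric topology (Athens, GA, 1993). Amer. Math. Soc., 1997.

\bibitem{KM} S. Krishna, H. Morton. Twist positivity, L-space knots, and concordance. arXiv:2211.17109.

\bibitem{Lueck} W. L\"uck. Approximating $L^2$-invariants by their finite-dimensional analogues. Geom. Funct. Anal. 4 (1994) 455--481.

\bibitem{Matveev} S.V. Matveev. Distributive groupoids in knot theory. Mat. Sb. 119 (1982) 78--88.

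\bibitem{MT} J. Morgan, G. Tian. Ricci flow and the Poincar\'e conjecture. Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{Schubert} H. Schubert. \"Uber eine numerische Knoteninvariante. Math. Z. 61 (1954) 245--288.

\bibitem{SW} L. Shen, D. Weng. Cluster structures on double Bott--Samelson cells. Forum Math. Sigma 9 (2021) e66.

\bibitem{Stallings} J.R. Stallings. On torsion-free groups with infinitely many ends. Ann. of Math. 88 (1968) 312--334.

\bibitem{Swan} R.G. Swan. Groups of cohomological dimension one. J. Algebra 12 (1969) 585--610.

\bibitem{Szymik} M. Szymik. Alexander--Beck modules detect the unknot. arXiv:1610.08306.

\bibitem{Tollefson} J.L. Tollefson. Involutions on $S^1\times S^2$ and other 3-manifolds. Trans. Amer. Math. Soc. 183 (1973) 139--152.

\bibitem{Waldhausen} F. Waldhausen. \"Uber Involutionen der 3-Sph\"are. Topology 8 (1969) 81--91.

\end{thebibliography}

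\end{document}
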